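\documentclass[aps,pre,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bbm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}[1]{{\langle #1 \vert}}
\newcommand{\ket}[1]{{\vert #1 \rangle}}
\newcommand{\ave}[1]{{\langle #1\rangle}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\x}{{\rm x}}
\newcommand{\y}{{\rm y}}
\newcommand{\z}{{\rm z}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\LL}{\hat{\cal L}}
\newcommand{\DD}{\hat{\cal D}}
\newcommand{\KK}{\hat{\cal K}}
\newcommand{\HH}{\hat{\cal H}}
\newcommand{\NN}{\hat{\cal N}}
\newcommand{\PP}{\hat{\cal P}}

\begin{document}

\title{Charge and spin current statistics of the open Hubbard chain:\\ arbitrary bath rates and non-perturbative bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

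\begin{abstract}
We study the counting statistics of charge and spin currents in a Hubbard chain of $n$ sites with interaction $U$, coupled with strength $\varepsilon$ to Markovian baths with arbitrary rates at its ends. We prove that, for all $\varepsilon$, $U$ and $n$, the cumulant generating function differs from its leading weak-coupling term by at most a constant times $\varepsilon^3(1+|U|n)^2$, and that the resulting range of validity $\varepsilon|U|n\ll1$ is optimal. We then compute the $\varepsilon^3$ term in closed form. It grows linearly with $n$, which extends and corrects the known result for symmetric driving [arXiv:1703.03002]. For the equilibrium noise we obtain upper and lower bounds that hold at every coupling and agree through third order. They imply that the linear conductance cannot decay faster than $1/n$.
\end{abstract}

\maketitle

\section{Introduction}

A many-body system placed between two reservoirs carries a current, and the fluctuations of this current contain information that its mean value does not \cite{rev}. A standard setting in which to study them is a chain whose ends exchange particles with Markovian baths \cite{Landi}. Its density operator obeys the Lindblad equation \cite{Lindblad}
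\be
\frac{\dd\rho}{\dd t}=-\ii[H,\rho]+\varepsilon\sum_k r_k\left(L_k\rho L_k^\dagger-\half\{L_k^\dagger L_k,\rho\}\right),
\label{eq:lindblad}
\ee
with jump operators $L_k$, rates $r_k$ and system-bath coupling $\varepsilon>0$. The long-time current statistics is encoded in a cumulant generating function $\lambda$.

For free chains $\lambda$ is known exactly \cite{ZnidaricXX,MK}. Interacting chains have been treated numerically or in limiting regimes, see e.g.\ Refs.~\cite{ZnidaricXXX,Carollo}. Bu\v ca and Prosen expanded $\lambda=\varepsilon\lambda^{(1)}+\varepsilon^3\lambda^{(3)}+\dots$ for the symmetrically driven $XXZ$ chain \cite{BP14} and Hubbard chain \cite{BP17}. Recent work has addressed transfer statistics at infinite repulsion \cite{Moca} and has produced rigorous transport exponents for the closed $XXZ$ chain \cite{Takasan}. For the counting statistics of the boundary-driven Hubbard chain at finite interaction, Ref.~\cite{BP17} is to our knowledge still the furthest result.

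That result is a formal series at fixed length $n$, and its range of validity is unknown. Exact computations on short $XXZ$ chains suggest that the radius of convergence in $\varepsilon$ shrinks at least exponentially with $n$ \cite{LemosProsen}. For this reason Ref.~\cite{BP17} restricts its claims to finite systems and asks for a non-perturbative extension.

In this paper we allow arbitrary rates for all eight boundary processes and obtain four results.
\begin{enumerate}
\item A bound on $\lambda-\varepsilon\lambda^{(1)}$ that holds for all $\varepsilon$, $U$ and $n$, Eq.~\eqref{eq:uniform}. It shows that the leading order is accurate whenever $\varepsilon(1+|U|n)\ll1$, whether or not the series converges.
\item A proof that this range cannot be enlarged in general, Eq.~\eqref{eq:sharp}.
\item The coefficient $\lambda^{(3)}$ for arbitrary rates, Eq.~\eqref{eq:lambda3}. Its interaction part is proportional to $n-1$, a factor absent from the formula in the arXiv version of Ref.~\cite{BP17}.
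\item Two-sided bounds on the equilibrium noise and the linear conductance at every coupling and length, Eqs.~\eqref{eq:twosided} and \eqref{eq:scaling}.
\end{enumerate}

As in Ref.~\cite{BP17}, the starting point is the almost conserved charges of Ref.~\cite{ProsenCharge}, which are truncated Yangian generators \cite{UglovKorepin}. The new step is to exponentiate them, with a second-order correction, into a positive trial eigenvector whose error can be bounded locally.

\section{Full counting statistics with arbitrary boundary rates}
\label{sec:fcs}

Consider fermions $c_{d,l}$ of species $d\in\{\ua,\da\}$ on sites $l=1,\dots,n$, with $n\ge2$ and $n_{d,l}=c^\dagger_{d,l}c_{d,l}$. Let $H$ conserve the particle numbers $M_d=\sum_l n_{d,l}$. At each end $b\in\{1,n\}$ the jump $c^\dagger_{d,b}$ has rate $\alpha_{d,b}\ge0$ and the jump $c_{d,b}$ has rate $\beta_{d,b}\ge0$. We set $\Gamma_{d,b}=\alpha_{d,b}+\beta_{d,b}$, and write $\alpha_d,\beta_d,\Gamma_d$ for the sums over both ends. We assume only that $\Gamma_{d,b}$, $\alpha_d$ and $\beta_d$ are positive, so maximal driving is included.

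We call an operator \emph{neutral} if it commutes with $M_\ua$ and $M_\da$, and we restrict the dynamics to such operators. The Wigner-Jordan strings of the boundary fermions reduce to the parities $(-1)^{M_d}$, so on neutral operators our dissipator coincides with the spin dissipator of Ref.~\cite{BP17}.

Let $N_d(t)$ be the net number of particles of species $d$ injected at site $1$ up to time $t$. For real $\theta=(\theta_\ua,\theta_\da)$ and a neutral initial state of full rank, define
\be
\lambda(\theta)=\lim_{t\to\infty}\frac1t\ln\mathbb{E}\,e^{\theta_\ua N_\ua(t)+\theta_\da N_\da(t)} .
\ee
Its derivatives at $\theta=0$ are the cumulants of the currents $I_d$. Charge corresponds to $\theta_\ua=\theta_\da$ and spin to $\theta_\ua=-\theta_\da$. As usual \cite{rev}, $\lambda$ is the leading eigenvalue of the deformed generator, which in the Heisenberg picture reads
\be
\LL X=\HH X+\varepsilon\sum_k\left(w_kL_k^\dagger XL_k-\tfrac{r_k}{2}\{L_k^\dagger L_k,X\}\right),\qquad \HH X:=\ii[H,X].
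\ee
The weights $w_k$ are
\be
\tilde\alpha_{d,1}=\alpha_{d,1}e^{\theta_d+h_d},\quad
\tilde\beta_{d,1}=\beta_{d,1}e^{-\theta_d-h_d},\quad
\tilde\alpha_{d,n}=\alpha_{d,n}e^{h_d},\quad
\tilde\beta_{d,n}=\beta_{d,n}e^{-h_d}.
\ee
The real numbers $h_d$ come from the similarity transformation $X\to e^{\sum_dh_dM_d}X$ and do not affect $\lambda$. We fix them by the condition $\tilde\alpha_d-\tilde\beta_d=\alpha_d-\beta_d$, which has a unique solution. Since $\tilde\alpha_d\tilde\beta_d=\alpha_d\beta_d+\Omega_d$ with
\be
\Omega_d:=\alpha_{d,1}\beta_{d,n}(e^{\theta_d}-1)+\beta_{d,1}\alpha_{d,n}(e^{-\theta_d}-1),
\ee
we have
\be
\omega_d:=\tilde\alpha_d+\tilde\beta_d=\sqrt{\Gamma_d^2+4\Omega_d},\qquad
\nu_d:=\frac{\tilde\alpha_d}{\omega_d},\qquad
v_d:=\nu_d(1-\nu_d)=\frac{\alpha_d\beta_d+\Omega_d}{\omega_d^2}.
\label{eq:omega}
\ee

Let $\DD X=\sum_kw_k(L_k^\dagger XL_k-\half\{L_k^\dagger L_k,X\})$ be the ordinary dissipator with rates $w_k$. For a pair of numbers $f=(f_\ua,f_\da)$ write $B_f=\sum_df_d(n_{d,1}-n_{d,n})$. Our choice of $h_d$ gives $\sum_k(w_k-r_k)L_k^\dagger L_k=\lambda^{(1)}+B_x$, where
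\be
\lambda^{(1)}=\sum_d\frac{\omega_d-\Gamma_d}{2},\qquad
x_d=(\tilde\beta_{d,1}-\beta_{d,1})-(\tilde\alpha_{d,1}-\alpha_{d,1}).
\label{eq:lambda1}
\ee
Therefore
\be
\LL-\varepsilon\lambda^{(1)}=\HH+\varepsilon\KK,\qquad \KK X:=\DD X+\half\{B_x,X\}.
\ee
Here $\lambda^{(1)}$ is the known leading order \cite{BP14,BP17}, the generating function of two independent levels \cite{Bagrets}. The $x_d$ are smooth in $\theta$ and vanish at $\theta=0$.

Let $\ave{\,\cdot\,}$ denote the product state with densities $\nu_d$. Its density matrix commutes with all neutral operators, so on them $\ave{XY}=\ave{YX}$ and $\ave{X\HH Y}=-\ave{(\HH X)Y}$. The monomials with one factor from $\{\one,c,c^\dagger,c^\dagger c-\nu_d\}$ for each mode are orthogonal with respect to $\ave{X^\dagger Y}$. In a neutral monomial, the bath $(d,b)$ acts only on the factor of its own mode:
\be
\one\mapsto0,\qquad c^{(\dagger)}_{d,b}\mapsto-\half\gamma_{d,b}\,c^{(\dagger)}_{d,b},\qquad
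n_{d,b}-\nu_d\mapsto-\gamma_{d,b}(n_{d,b}-\nu_d)+y_{d,b}.
\label{eq:table}
\ee
Here $\gamma_{d,b}=\tilde\alpha_{d,b}+\tilde\beta_{d,b}$ and $y_{d,b}=\tilde\alpha_{d,b}-\nu_d\gamma_{d,b}$, so that $y_{d,1}=-y_{d,n}=:y_d$. It follows that
\be
\ave{\DD X}=\ave{B_{y/v}X},\qquad \ave{\KK X}=\ave{B_zX},\qquad z_d:=x_d+y_d/v_d .
\label{eq:left}
\ee

Finally, $e^{t\LL}$ is a positive map. By the Perron-Frobenius theorem \cite{EHK} there is a neutral density matrix $\rho_\varepsilon$ with $\tr(\rho_\varepsilon\LL X)=\lambda\,\tr(\rho_\varepsilon X)$ for all $X$. For any neutral Hermitian $A$ this gives
\be
\lambda-\varepsilon\lambda^{(1)}=\frac{\tr[\rho_\varepsilon(\HH+\varepsilon\KK)e^A]}{\tr(\rho_\varepsilon e^A)} .
\label{eq:ratio}
\ee
The right side is the expectation of $\mathcal R_A:=e^{-A/2}[(\HH+\varepsilon\KK)e^A]e^{-A/2}$ in the state proportional to $e^{A/2}\rho_\varepsilon e^{A/2}$. We obtain an inequality of Collatz-Wielandt type in the operator norm,
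\be
|\lambda-\varepsilon\lambda^{(1)}|\le\|\mathcal R_A\| .
\label{eq:CW}
\ee
It requires no information about spectral gaps.

\section{Charge and spin statistics of the open Hubbard chain}
\label{sec:hubbard}

From now on
\be
H=-\sum_d\sum_{l=1}^{n-1}(c^\dagger_{d,l}c_{d,l+1}+{\rm H.c.})+U\sum_{l=1}^n(n_{\ua,l}-\half)(n_{\da,l}-\half).
\ee

\subsection{Almost conserved operators}

The bond currents are $j_{d,l}=\ii(c^\dagger_{d,l+1}c_{d,l}-c^\dagger_{d,l}c_{d,l+1})$, and $J_d=\sum_lj_{d,l}$. With $c_l=(c_{\ua,l},c_{\da,l})^T$ and Pauli matrices $\vec\sigma$, define
\be
\vec s_l=\half c_l^\dagger\vec\sigma c_l,\qquad
\vec\jmath_l=\tfrac{\ii}{2}(c^\dagger_{l+1}\vec\sigma c_l-c_l^\dagger\vec\sigma c_{l+1}),\qquad
\vec S=\sum_l\vec s_l,\qquad \vec Y=\sum_{l<m}\vec s_l\times\vec s_m .
\ee
The total spin $\vec S$ commutes with $H$. The Yangian generator is conserved up to boundary terms \cite{UglovKorepin,ProsenCharge},
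\be
\vec Q=\half\Big(\sum_l\vec\jmath_l+U\vec Y\Big),\qquad \HH\vec Q=\vec s_1-\vec s_n .
\label{eq:yangian}
\ee
Appendix~\ref{app:comm} verifies this in our normalization.

The substitution $c_{\da,l}\to(-1)^lc^\dagger_{\da,l}$ combined with $U\to-U$ leaves $H$ invariant. It sends $n_{\da,l}\to1-n_{\da,l}$ and $j_{\da,l}\to-j_{\da,l}$. We denote images under it by a prime, so that every identity for $\HH$ has a primed copy. The combinations $Q'^\z\pm Q^\z$ then give
\be
Q_f:=\half\sum_df_dJ_d+\frac U2\left[(f_\ua-f_\da)Y^\z-(f_\ua+f_\da)Y'^\z\right],\qquad \HH Q_f=B_f .
\label{eq:Qf}
\ee

We next show that $\DD Q_f$ also lies in the image of $\HH$. Since $(\vec s_l\times\vec s_m)^\z=\frac\ii2(s_l^+s_m^--s_l^-s_m^+)$, no monomial of $Q_f$ contains a density factor. Let $\partial_{d,b}Q_f$ be the sum of the monomials that involve the mode $(d,b)$. By Eq.~\eqref{eq:table},
\be
\DD Q_f=-\half\sum_{d,b}\gamma_{d,b}\,\partial_{d,b}Q_f,\qquad
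\partial_{d,1}Q_f=\half f_d\,j_{d,1}+\frac U2\left[(f_\ua-f_\da)F_1^\z-(f_\ua+f_\da)F_1'^\z\right],
\label{eq:DQ}
\ee
where $\vec F_1=\sum_{m>1}\vec s_1\times\vec s_m$. At the other end the same formula holds with $j_{d,n-1}$ and $\vec F_n=\sum_{l<n}\vec s_l\times\vec s_n$.

The currents are in the image of $\HH$ because $\HH n_{d,1}=-j_{d,1}$ and $\HH n_{d,n}=j_{d,n-1}$. For the other terms we use two neutral Hermitian operators,
\be
W_+=-\tfrac\ii2[\vec S^2,Q^\z],\qquad W_-=-2\ii[Q^\x,Q^\y].
\ee
Appendix~\ref{app:comm} shows that
\be
\HH W_+=F_1^\z+F_n^\z,\qquad \HH W_-=j_1^\z-j_{n-1}^\z+U(F_1^\z-F_n^\z).
\label{eq:Wpm}
\ee
The operator $W_+$ plays the role of the commutator $[Z,Z^\dagger]$ in the weak-coupling solution of Ref.~\cite{Prosen11a}. The operator $W_-$ is a second-level Yangian generator, of the kind known from integrable boundaries \cite{fold}. It lets us separate the two ends, which is what general rates require:
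\be
2UF^\z_{1,n}=\HH\left[UW_+\pm(W_-+s_1^\z+s_n^\z)\right].
\ee
Substituting these preimages and their primed copies into Eq.~\eqref{eq:DQ} defines a neutral Hermitian operator $W$, linear in $x$, such that
\be
\HH W=\DD Q_x .
\label{eq:W}
\ee

\subsection{A bound for all couplings and lengths}

We now apply Eq.~\eqref{eq:CW} with
\be
A=-\varepsilon Q_x+\varepsilon^2W .
\label{eq:A}
\ee
Fix $\Theta>0$ and let $|\theta|\le\Theta$. Below, $C$ and the constants implicit in $O(\cdot)$ depend only on $\Theta$ and on the rates $\alpha_{d,b},\beta_{d,b}$.

For a sum $A=\sum_ZA_Z$ of terms that are even in the fermions and supported on sets of sites $Z$, put $\|A\|_*=\max_l\sum_{Z\ni l}\|A_Z\|$. Let $\Lambda=1+|U|n$. The components of $\vec Q$ and the operator $U\vec S^2$ consist of terms on at most two sites and have $\|\cdot\|_*\le C\Lambda$. Only overlapping terms contribute to their commutators. Hence $W_-$ and $UW_+$ consist of terms on at most three sites and have $\|\cdot\|_*\le C\Lambda^2$. As $|x_d|\le C|\theta|$, we get
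\be
\|Q_x\|_*\le C|\theta|\Lambda,\qquad \|W\|_*\le C|\theta|\Lambda^2 .
\ee
There is thus a constant $c_0\in(0,1]$ such that $\varepsilon\Lambda\le c_0$ implies $\eta:=\|A\|_*\le C|\theta|\varepsilon\Lambda\le1/4$.

Assume first that $\varepsilon\Lambda\le c_0$, and let $X$ act on at most two sites. Each commutator with a term of $A$ adds at most two sites to the support. The standard counting of nested commutators \cite{BR} then gives
\be
\|({\rm ad}\,A)^pX\|\le(2\eta)^p\,2\cdot4\cdots(2p)\,\|X\|=(4\eta)^pp!\,\|X\| .
\ee
For $|s|\le1/2$ the operator $T_s(X):=e^{sA}Xe^{-sA}$ therefore obeys
\be
\|[A,X]\|\le4\eta\|X\|,\qquad \|T_s(X)-X-s[A,X]\|\le8\eta^2\|X\| .
\label{eq:taylor}
\ee

With $\bar T=\half(T_{1/2}+T_{-1/2})$, Duhamel's formula gives the exact expression
\be
\mathcal R_A=\int_{-1/2}^{1/2}T_s(\HH A)\,\dd s+\varepsilon\bar T(B_x)
+\varepsilon\sum_kw_k\left[T_{-1/2}(L_k^\dagger)T_{1/2}(L_k)-\bar T(L_k^\dagger L_k)\right].
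\ee
The operator $\HH A=-\varepsilon B_x+\varepsilon^2\DD Q_x$ is a sum of terms on at most two sites. Their norms add up to at most $C(\varepsilon+\varepsilon^2\Lambda)\le 2C\varepsilon$. We can thus insert Eq.~\eqref{eq:taylor} everywhere. The terms linear in $s$ cancel in the integral and in $\bar T$. In the product they give $\half(L_k^\dagger[A,L_k]-[A,L_k^\dagger]L_k)$, whose weighted sum is $\DD A$. Hence
\be
\mathcal R_A=\HH A+\varepsilon B_x+\varepsilon\DD A+O(\varepsilon\eta^2)=\varepsilon^3\DD W+O(\varepsilon\eta^2).
\ee
The map $\DD$ annihilates all terms that do not touch an end, so $\|\DD W\|\le C\|W\|_*$. This gives $\|\mathcal R_A\|\le C|\theta|\varepsilon^3\Lambda^2$.

If $\varepsilon\Lambda>c_0$ we take $A=0$ instead. Then $\|\mathcal R_0\|=\varepsilon\|B_x\|\le C|\theta|\varepsilon^3\Lambda^2/c_0^2$. We have proved that, \emph{for all $\varepsilon>0$, $n\ge2$, real $U$ and $|\theta|\le\Theta$,}
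\be
\boxed{\;|\lambda(\theta)-\varepsilon\lambda^{(1)}(\theta)|\le C\,|\theta|\,\varepsilon^3(1+|U|n)^2\;}
\label{eq:uniform}
\ee
\emph{with $C$ independent of $\varepsilon$, $n$ and $U$.}

Dividing by $|\theta|$ and letting $\theta\to0$ gives the same estimate for the mean currents. At fixed $U$, the ratio $\lambda/\varepsilon$ converges to $\lambda^{(1)}$ in every thermodynamic limit with $\varepsilon n\to0$.

\subsection{The third order}

We now fix $n$ and $U$ and let $\varepsilon\to0$. The perturbation theory is degenerate, so we first identify the relevant eigenvalue. No assumption on the spectrum of $H$ is needed.

We use the following irreducibility property. Suppose that $[H,X]$ is a multiple of $X$ and that $X$ commutes with all fermion operators on site $1$. Then $X\propto\one$. Indeed, if $X$ commutes with the fermions on sites $\le l$, the Jacobi identity shows that it commutes with $[H,c_{d,l}]$. This operator equals $c_{d,l+1}$ plus terms on sites $\le l$. The same holds for the adjoints, and the claim follows by induction.

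Let $\PP$ be the time average under $H$, which projects onto the neutral operators commuting with $H$. Equation~\eqref{eq:Qf} gives $\PP B_f=0$, so $\PP\KK\PP=\PP\DD\PP$. Suppose that $X=\PP X$ and $\PP\DD X=0$. The same then holds for $X^\dagger$. Following Ref.~\cite{Frigerio}, consider
\be
\DD(X^\dagger X)-X^\dagger\DD X-(\DD X^\dagger)X=\sum_kw_k[X,L_k]^\dagger[X,L_k].
\ee
The expectation of the first term vanishes by Eq.~\eqref{eq:left} and $\PP B_f=0$. Those of the next two vanish by assumption. Hence $X$ and $X^\dagger$ commute with all jump operators of nonzero rate, and $X\propto\one$ by irreducibility.

The functional $\ave{\,\cdot\,}$ is a left null vector of $\PP\KK\PP$ and $\ave{\one}=1$. Zero is therefore an algebraically simple eigenvalue of $\PP\KK\PP$ on the range of $\PP$. By Kato's reduction process (Ref.~\cite{Kato}, Sec.~II.2.3), exactly one eigenvalue of $\HH+\varepsilon\KK$ is $o(\varepsilon)$. It is analytic in $\varepsilon$ and $\theta$, and its eigenprojection tends to $X\mapsto\ave X\one$.

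By Eq.~\eqref{eq:uniform} this eigenvalue is $\lambda-\varepsilon\lambda^{(1)}$, so $\tr(\rho_\varepsilon X)\to\ave X$. Transposition in the occupation basis reverses the sign of $\HH$ and preserves $\KK$. The eigenvalue is therefore odd in $\varepsilon$, and
\be
\lambda=\varepsilon\lambda^{(1)}+\varepsilon^3\lambda^{(3)}+O(\varepsilon^5)\qquad\text{at fixed $n$ and $U$.}
\ee

To find $\lambda^{(3)}$, expand $e^A=\one-\varepsilon Q_x+\varepsilon^2X_2+\varepsilon^3X_3+\dots$, where $X_2=W+\half Q_x^2$. Equations~\eqref{eq:Qf} and \eqref{eq:W} give $\HH X_2=\KK Q_x$. Hence $(\HH+\varepsilon\KK)e^A=\varepsilon^3(\HH X_3+\KK X_2)+O(\varepsilon^4)$, and Eqs.~\eqref{eq:ratio} and \eqref{eq:left} yield
\be
\lambda^{(3)}=\ave{B_zX_2}=-\ave{Q_z\HH X_2}=-\ave{Q_z\DD Q_x}-\half\ave{Q_z\{B_x,Q_x\}} .
\ee
The reflection $l\to n+1-l$ preserves $\ave{\,\cdot\,}$ and reverses the signs of $Q_f$ and $B_f$. The last term therefore vanishes, and $\ave{Q_z\partial_{d,b}Q_x}$ is the same at both ends. Since $\gamma_{d,1}+\gamma_{d,n}=\omega_d$, we get $\lambda^{(3)}=\half\sum_d\omega_d\ave{Q_z\partial_{d,1}Q_x}$.

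Distinct monomials are orthogonal, and
\be
\ave{j_{d,1}^2}=2v_d,\qquad \ave{(F_1^\z)^2}=\ave{(F_1'^\z)^2}=\half(n-1)v_\ua v_\da .
\ee
With $\bar d$ the species opposite to $d$, Eq.~\eqref{eq:DQ} then gives
\be
-\ave{Q_z\DD Q_x}=\frac14\sum_dv_dx_dz_d\left[\omega_d+\frac{U^2(n-1)}{2}\,v_{\bar d}\,(\omega_\ua+\omega_\da)\right].
\label{eq:form}
\ee
The product $v_dx_dz_d$ is evaluated in Appendix~\ref{app:rates}. \emph{The third-order term for arbitrary rates is}
\be
\boxed{\;\lambda^{(3)}=-\sum_d\frac{\Omega_d\,(\Omega_d+\Gamma_{d,1}\Gamma_{d,n})}{4\omega_d^2}
\left[\omega_d+\frac{U^2(n-1)}{2}\,(\omega_\ua+\omega_\da)\,\frac{\alpha_{\bar d}\beta_{\bar d}+\Omega_{\bar d}}{\omega_{\bar d}^2}\right].\;}
\label{eq:lambda3}
\ee

The symmetric driving of Ref.~\cite{BP17} is $\alpha_{d,1}=\beta_{d,n}=1+\mu_d$ and $\beta_{d,1}=\alpha_{d,n}=1-\mu_d$. With $\xi_d=\cosh(\theta_d/2)+\mu_d\sinh(\theta_d/2)$ we have $\omega_d=4\xi_d$ and $v_d=1/4$, so
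\be
\lambda^{(1)}=2\sum_d(\xi_d-1),\qquad
\lambda^{(3)}=-\sum_d(\xi_d^2-1)\left[\xi_d+\frac{U^2(n-1)}{8}(\xi_\ua+\xi_\da)\right].
\label{eq:sym}
\ee
Up to $O(\varepsilon^5)$, the first cumulants are
\begin{align}
\ave{I_d}&=\varepsilon\mu_d\,(1-\varepsilon^2K),\qquad K:=1+\tfrac14U^2(n-1),\label{eq:K}\\
\ave{I_d^2}_{\rm c}&=\tfrac12\varepsilon-\varepsilon^3\left[\half(1+3\mu_d^2)+\tfrac18U^2(n-1)(1+2\mu_d^2)\right],\\
\ave{I_\ua I_\da}_{\rm c}&=-\tfrac18\varepsilon^3U^2(n-1)\mu_\ua\mu_\da .
\end{align}

To compare with Ref.~\cite{BP17}, set $\theta_d=2\ii\chi_d$. The spin-ladder Hamiltonian used there is equivalent to $2H$ with $U=u$, which divides $\lambda^{(3)}$ by four. The expression printed in the arXiv version contains no $n$. Apart from its overall sign and two evident misprints, it equals Eq.~\eqref{eq:sym} at $n=2$. We confirm the factor $n-1$ independently below.

\subsection{Optimality of the range of validity}

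Consider maximal driving, $\alpha_{d,1}=\beta_{d,n}=1$ with all other rates zero. We use the theorem of Ref.~\cite{ProsenHubbard}, which has our normalization (see also Ref.~\cite{PopkovProsen}). Let $\sigma_l,\tau_l$ be the Wigner-Jordan spins of the two species. The steady state is $S_nS_n^\dagger/Z_n$ with $Z_n=\tr S_nS_n^\dagger$, where $S_n$ is an explicit sum over closed walks on a graph. The edges leaving the origin of that graph give $S_1=\one$ and
\be
S_n=\one\otimes S_{n-1}+\sigma^+\otimes P_\ua+\tau^+\otimes P_\da+\sigma^+\tau^+\otimes P_2 ,
\ee
with operators $P_\ua,P_\da,P_2$ on sites $2,\dots,n$.

Put $e_n=Z_{n-1}/Z_n$ and $p_a=\tr(P_aP_a^\dagger)/Z_n\ge0$. Site $1$ is empty with probability $e_n$, occupied only by species $d$ with probability $e_n+p_d$, and doubly occupied with probability $e_n+p_\ua+p_\da+p_2$. Thus $4e_n+2(p_\ua+p_\da)+p_2=1$. The mean charge current $I^{(n)}$ equals $\varepsilon$ times the mean number of empty modes on site $1$, so
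\be
I^{(n)}/\varepsilon=4e_n+p_\ua+p_\da=1-p_\ua-p_\da-p_2\le\half+2e_n .
\label{eq:Imax}
\ee
To lowest order the amplitudes of Ref.~\cite{ProsenHubbard} give $p_d=\varepsilon^2/8$ and $p_2=\varepsilon^2U^2(n-1)/16$. Hence $I^{(n)}=\varepsilon-\varepsilon^3K/4+\dots$, in agreement with Eq.~\eqref{eq:lambda3}.

Appendix~\ref{app:walk} shows that a single walk gives $Z_n\ge(\varepsilon|U|n/4{\rm e})^{2(n-1)}$ for even $n$. If $\varepsilon|U|n\ge90$, then $\prod_{m=2}^ne_m=4/Z_n\le16^{-(n-1)}$, so $e_m\le1/16$ for some $m$. By Eq.~\eqref{eq:Imax}, \emph{for every even $n$,}
\be
\varepsilon|U|n\ge90\quad\Longrightarrow\quad\min_{2\le m\le n}I^{(m)}\le\tfrac58\,\varepsilon ,
\label{eq:sharp}
\ee
whereas the leading order predicts $\varepsilon$.

Equations~\eqref{eq:uniform} and \eqref{eq:sharp} together show that, for $U\neq0$ and small $\varepsilon$, the leading order first fails at a length of order $1/(\varepsilon|U|)$. The analogous scale $\varepsilon\sim1/n$ is known from the exact steady state of the maximally driven Heisenberg chain \cite{Prosen11b}.

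\section{Equilibrium noise at arbitrary system-bath coupling}
\label{sec:noise}

Now let both baths have the same densities, $\alpha_{d,b}=\nu_d\Gamma_{d,b}$, with arbitrary $\nu_d\in(0,1)$ and $\Gamma_{d,b}>0$. We study the noise
\be
\Sigma=\frac{\dd^2}{\dd s^2}\lambda(s\theta)\Big|_{s=0}=\sum_{d,d'}\theta_d\theta_{d'}\ave{I_dI_{d'}}_{\rm c},\qquad\theta\ne0 .
\ee
At $s=0$ we have $x=y=0$. By Eq.~\eqref{eq:table}, $\NN:=-\DD$ is then diagonal on monomials and non-negative. An eigenvector of $\HH-\varepsilon\NN$ with purely imaginary eigenvalue satisfies $\NN X=0$, so it is a multiple of $\one$ by irreducibility. Non-degenerate perturbation theory in $s$ therefore applies at every $\varepsilon>0$.

Let $f_d=\theta_d\Gamma_{d,1}\Gamma_{d,n}/\Gamma_d$, and write $B=B_f$ and $Q=Q_f$. To first order in $s$ one finds $h_d=-s\theta_d\Gamma_{d,1}/\Gamma_d$, $x=-sf$, $y_d=2sv_df_d$ and $z=sf$. The eigenvector is $\one-s\varepsilon\varphi+O(s^2)$, where $\varphi$ is the Hermitian solution of
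\be
(\varepsilon\NN-\HH)\varphi=B,\qquad\ave\varphi=0 .
\label{eq:phi}
\ee
Take the expectation of the eigenvalue equation and use Eq.~\eqref{eq:left}. This gives $\lambda-\varepsilon\lambda^{(1)}=-s^2\varepsilon^2R+O(s^3)$ with $R=\ave{B\varphi}$. Adding Eq.~\eqref{eq:lambda1},
\be
\Sigma=2\varepsilon(\kappa_0-\varepsilon R),\qquad \kappa_0=\sum_dv_df_d\theta_d=\ave{B\NN^{-1}B}.
\ee

The same quantity gives the linear conductance. A small bias $\ln(\alpha_{d,1}\beta_{d,n}/\beta_{d,1}\alpha_{d,n})=a\theta_d$ produces $y_d=av_df_d$ at $s=0$. The same expectation, at first order in $s$, then gives $\sum_d\theta_d\ave{I_d}=a\Sigma/2+O(a^2)$.

We bound $R$ with trial functions, as is done for resolvents of non-reversible Markov processes \cite{LQSY}. Define the semi-inner product $(X,Y)=\ave{X\NN Y}$ on neutral Hermitian operators. Let $W$ be the operator of Eq.~\eqref{eq:W} for $x=-f$, so that $\HH W=\NN Q$. Put $\kappa_2=(W,W)$ and, by Eq.~\eqref{eq:form},
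\be
\kappa_1=(Q,Q)=\frac14\sum_dv_df_d^2\left[\Gamma_d+\frac{U^2(n-1)}2v_{\bar d}(\Gamma_\ua+\Gamma_\da)\right].
\ee
By definition $(\NN^{-1}B,\varphi)=R$. Multiplying Eq.~\eqref{eq:phi} by $\varphi$, $Q$ and $W$ in turn, and using the antisymmetry of $\HH$, we find
\be
(\varphi,\varphi)=R/\varepsilon,\qquad(Q,\varphi)=-R/\varepsilon,\qquad(Q+\varepsilon W,\varphi)=-\kappa_1 .
\ee
Moreover $(Q,\NN^{-1}B)=\ave{Q\HH Q}=0$ and $(W,Q)=\ave{W\HH W}=0$.

Bessel's inequality for the orthogonal pair $Q$, $\NN^{-1}B$ gives $R/\varepsilon\ge R^2/(\varepsilon^2\kappa_1)+R^2/\kappa_0$. The Cauchy-Schwarz inequality for $Q+\varepsilon W$ gives $\kappa_1^2\le(\kappa_1+\varepsilon^2\kappa_2)R/\varepsilon$. Therefore, \emph{for all $\varepsilon$, $U$ and $n$,}
\be
\boxed{\;\frac{\kappa_0^2}{\kappa_0+\varepsilon^2\kappa_1}\le\frac{\Sigma}{2\varepsilon}\le\kappa_0-\frac{\varepsilon^2\kappa_1^2}{\kappa_1+\varepsilon^2\kappa_2}.\;}
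\label{eq:twosided}
\ee

Since $\kappa_1$ is linear in $n$, the charge and spin conductances are at least of order $1/n$ at every coupling, filling and magnetization. This is an open-system counterpart of the bound on the Green-Kubo diffusion constant in Ref.~\cite{ProsenCharge}, and it is consistent with the simulations of Ref.~\cite{PZ}. We do not expect it to be sharp as $n\to\infty$ at fixed $\varepsilon$, where faster than diffusive transport is predicted \cite{Ilievski}.

For the unbiased baths of Ref.~\cite{BP17}, $\alpha_{d,b}=\beta_{d,b}=1$, everything is explicit. We have $\kappa_0=|\theta|^2/4$ and $\kappa_1=K\kappa_0$, with $K$ from Eq.~\eqref{eq:K}. For charge or spin counting, Appendix~\ref{app:kappa} gives
\be
\frac{\kappa_2}{\kappa_0}=K^2+\frac{U^2(3n-2)}4+\frac{U^4(n-1)(2n-1)}{16}\le4K^2 .
\label{eq:kappa2}
\ee
The symmetry $\ua\leftrightarrow\da$ makes the charge and spin currents uncorrelated. For every $\theta$ we thus have
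\be
\frac1{1+\zeta}\le\frac{\Sigma}{\varepsilon|\theta|^2/2}\le1-\frac{\zeta}{1+4\zeta},\qquad
\zeta=\varepsilon^2\left[1+\frac{U^2(n-1)}4\right].
\label{eq:scaling}
\ee
The third-order approximation $1-\zeta$ is therefore accurate to $4\zeta^2$, uniformly in $n$ and $U$. For this observable the leading order holds if and only if $\zeta\ll1$. Its crossover lies at $\varepsilon|U|\sim n^{-1/2}$, in contrast to $\varepsilon|U|\sim n^{-1}$ for the current at maximal driving.

\section{Conclusion}

We have determined the charge and spin current statistics of the open Hubbard chain through third order for arbitrary boundary rates, including its dependence on the length. We have also located where the weak-coupling description breaks down. The leading order holds for $\varepsilon(1+|U|n)\ll1$, and at maximal driving this range is optimal. The equilibrium noise is bounded from both sides at every coupling.

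Two problems remain open. We control the remainder after the third order uniformly in $n$ only for the equilibrium noise, and we have no closed form for $\lambda$ at finite $\varepsilon$.

\appendix

\section{Commutation relations}
\label{app:comm}

By rotation invariance it suffices to check the $\z$ component of Eq.~\eqref{eq:yangian}. Write $H=\sum_lh_l+H_U$, where $h_l$ is the hopping on bond $(l,l+1)$. Let $T=\sum_l\ket{l+1}\bra l$ be the one-particle shift. The identity $\ii[-T-T^\dagger,\ii(T-T^\dagger)]=2(\ket1\bra1-\ket n\bra n)$ gives $\ii[\sum_lh_l,\sum_lj_l^\z]=2(s_1^\z-s_n^\z)$.

Next, $H_U$ commutes with every $\vec s_l$, and $h_l$ commutes with $\vec s_l+\vec s_{l+1}$. It remains to show that
\be
[H_U,j_l^\z]+U[h_l,(\vec s_l\times\vec s_{l+1})^\z]=0 .
\ee
Both terms vanish unless the bond holds one particle of each species. In that sector let $\ket s$ and $\ket t$ be the singlet and triplet with one particle per site, and let $\ket\pm$ be the even and odd doubly occupied states. Then
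\be
h_l=-2\ket s\bra++{\rm H.c.},\qquad j_l^\z=-\ii\ket t\bra++{\rm H.c.},\qquad
(\vec s_l\times\vec s_{l+1})^\z=-\tfrac\ii2\ket t\bra s+{\rm H.c.}
\label{eq:twosite}
\ee
The interaction energy of the bond is $U/2$ on $\ket\pm$ and $-U/2$ on $\ket s,\ket t$. With $E_l=\ket t\bra++{\rm H.c.}$, the two terms are $\ii UE_l$ and $-\ii UE_l$. This proves Eq.~\eqref{eq:yangian}.

The spin algebra gives $[\vec S^2,s_1^\z]=2\ii F_1^\z$ and $[\vec S^2,s_n^\z]=-2\ii F_n^\z$. Since $\HH\vec S^2=0$, the first of Eqs.~\eqref{eq:Wpm} follows.

For the second, the Leibniz rule gives $\HH[Q^\x,Q^\y]=G_1-G_n$ with $G_b=[s_b^\x,Q^\y]-[s_b^\y,Q^\x]$. Only the part $\half(\vec\jmath_1+U\vec F_1)$ of $\vec Q$ contributes to $G_1$. We have
\be
[s_1^\x,j_1^\y]=-[s_1^\y,j_1^\x]=\tfrac\ii2j_1^\z,\qquad
[s_1^\x,F_1^\y]=-\ii s_1^\y\sum_{m>1}s_m^\x,\qquad
[s_1^\y,F_1^\x]=-\ii s_1^\x\sum_{m>1}s_m^\y .
\ee
Hence $G_1=\frac\ii2(j_1^\z+UF_1^\z)$. By reflection $G_n=\frac\ii2(j_{n-1}^\z+UF_n^\z)$, which completes the proof.

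\section{The dependence on the rates}
\label{app:rates}

We drop the index $d$. Put $m=2\nu-1$, $\delta_b=\tilde\alpha_b-\tilde\beta_b$ and $x_1=-x_n=x$. Then $4v=1-m^2$, $2y_b=\delta_b-m\gamma_b$ and $\alpha_b-\beta_b=\delta_b+x_b$. The equality $\tilde\alpha_b\tilde\beta_b=\alpha_b\beta_b$ reads $x_b^2+2x_b\delta_b=\Gamma_b^2-\gamma_b^2$. At either end, therefore,
\be
4vxz=(1-m^2)x_b^2+2x_b(\delta_b-m\gamma_b)=\Gamma_b^2-D_b^2,\qquad D_b:=\gamma_b+mx_b .
\ee
From $D_1+D_n=\omega$ and $D_1^2-D_n^2=\Gamma_1^2-\Gamma_n^2$ we get $D_1=(\omega^2+\Gamma_1^2-\Gamma_n^2)/2\omega$. Using Eq.~\eqref{eq:omega},
\be
vxz=-\frac{[\omega^2-(\Gamma_1+\Gamma_n)^2][\omega^2-(\Gamma_1-\Gamma_n)^2]}{16\omega^2}
=-\frac{\Omega(\Omega+\Gamma_1\Gamma_n)}{\omega^2}.
\ee

\section{A lower bound on the normalization of the exact steady state}
\label{app:walk}

In Ref.~\cite{ProsenHubbard} each walk contributes a Pauli string to $S_n$, multiplied by the ordered product of its edge amplitudes. For $n=2m$ the string $(\sigma^+\tau^+)^{\otimes m}\otimes(\sigma^-\tau^-)^{\otimes m}$ arises only from the walk $0\to1\to\dots\to m\to\dots\to0$.

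The upward amplitudes given there are $a_{(0,1)}=(2\ii\varepsilon,0)$ and $a_{(k,k+1)}=(-1)^k2\ii\varepsilon\,{\rm diag}(1,0)$. The downward ones factorize as $a_{(1,0)}=\mathbf r_1$ and $a_{(k+1,k)}=\mathbf r_{k+1}\mathbf l_k$, where
\be
\mathbf r_k=\begin{pmatrix}\frac\ii2(-1)^{\lfloor k/2\rfloor}(\varepsilon+\ii kU)\\-1\end{pmatrix},\qquad
\mathbf l_k=\frac14\left((-1)^{\lfloor k/2\rfloor}(4+\ii k\varepsilon U),\;2\ii\varepsilon\right).
\ee
Thus $\mathbf l_k\mathbf r_k=-kU(4+\varepsilon^2+\ii k\varepsilon U)/8$, whose modulus is at least $k^2\varepsilon U^2/8$. Using $(m-1)!\ge(m/{\rm e})^{m-1}$, the coefficient of the string has modulus at least
\be
(2\varepsilon)^m\,\frac{m|U|}2\prod_{k=1}^{m-1}\frac{k^2\varepsilon U^2}8\ge\left(\frac{\varepsilon|U|n}{4{\rm e}}\right)^{n-1}.
\ee
The string has unit Hilbert-Schmidt norm and is orthogonal to all other strings. Hence $Z_n$ is at least the square of this number.

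\section{The coefficient $\kappa_2$ for unbiased baths}
\label{app:kappa}

For $\alpha_{d,b}=\beta_{d,b}=1$ the state $\ave{\,\cdot\,}$ is the normalized trace. The map $\NN$ multiplies a Majorana monomial by the number of its factors on sites $1$ and $n$. The charge case is the primed copy of the spin case, so we take $\theta=(\half,-\half)$. Then $Q=Q^\z$, $\kappa_0=1/8$, and
\be
\NN Q=\half(j_1^\z+j_{n-1}^\z)+U(F_1^\z+F_n^\z),\qquad W=UW_+-\half(s_1^\z-s_n^\z).
\ee

Since $\vec Q$ is a vector operator, $W_+=\half(\{Q^\x,S^\y\}-\{Q^\y,S^\x\})$. We expand this with Eq.~\eqref{eq:twosite} and $\{s_l^a,s_l^{a'}\}=\frac14\delta_{aa'}(1+\pi_l)$, where $\pi_l=-(2n_{\ua,l}-1)(2n_{\da,l}-1)$. The result is
\begin{align}
W={}&-\frac K2(s_1^\z-s_n^\z)+\frac{U^2}8\sum_{1<l<n}(2l-n-1)s_l^\z
+\frac{U^2}8\sum_{l\ne m}{\rm sgn}(m-l)\,\pi_ls_m^\z\nonumber\\
&+U^2\sum_{l<m<p}\left[s_p^\z\,\vec s_l\cdot\vec s_m-s_l^\z\,\vec s_m\cdot\vec s_p\right]
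+\frac U2\sum_l\sum_{m\ne l,l+1}(\vec\jmath_l\times\vec s_m)^\z-\frac U2\sum_lE_l .
\end{align}

Different summands have no Majorana monomial in common. A spin contains two Majorana factors, $\pi_l$ contains four, and a current contains one on each of its two sites. The operator $E_l$ has two parts of equal norm, with $(3,1)$ and $(1,3)$ factors on its two sites. Also $\ave{(s_l^\z)^2}=1/8$ and $\ave{(j_l^\z)^2}=1/4$.

The first term contributes $K^2/8$ to $\kappa_2$, and the second contributes nothing. In the remaining four sums, the summands have squared norms $1/8$, $1/128$, $1/16$ and $1/8$. Their boundary Majorana numbers add up to $12(n-1)$, $2(n-1)(n-2)$, $6(n-2)$ and $4$. Hence
\be
\kappa_2=\frac{K^2}8+\frac{3U^4(n-1)}{128}+\frac{U^4(n-1)(n-2)}{64}+\frac{3U^2(n-2)}{32}+\frac{U^2}8 ,
\ee
which is the equality in Eq.~\eqref{eq:kappa2}. For $n\ge2$ the last two terms of that equality are at most $4(K-1)$ and $3(K-1)^2$, and this gives the bound $4K^2$.

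\end{document}
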